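\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{Cw1-expansive homeomorphisms on Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homeomorphism is cw1-expansive if a local stable continuum and a local unstable continuum never share more than one point. Artigue asked whether this implies expansiveness on Peano continua. We show that it does not, even for $C^\infty$ diffeomorphisms of closed three-manifolds. We also prove that every cw1-expansive homeomorphism of a compact metric space, and hence every homeomorphism of the Cantor set, is a subsystem of a cw1-expansive homeomorphism of a closed manifold. These examples are obtained by slowing down wandering orbits of a quasi-Anosov diffeomorphism of Franks and Robinson. A different construction, based on branched covers of the torus, gives a topologically mixing counterexample on a Peano continuum.
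\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hiraide and Lewowicz \cite{Hi,Le} proved that expansive homeomorphisms of closed surfaces are pseudo-Anosov. Both proofs study the continua that remain small under forward iteration and those that remain small under backward iteration. Expansiveness prevents a continuum of the first kind from meeting one of the second kind twice. It is natural to ask whether this consequence already captures the whole hypothesis.

Artigue \cite{Ar2} made the question precise. Between expansiveness and the continuum-wise expansiveness of Kato \cite{Ka} he placed a scale of properties, called cw$N$-expansiveness, which allow at most $N$ intersections between a local stable and a local unstable continuum. The strongest is cw1-expansiveness (Definition \ref{def}). It holds vacuously on a Cantor set, and Artigue gave a non-expansive example on a continuum that is not locally connected. He then asked \cite[Problem 5.3.1]{Ar2}:
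\begin{quote}
Does cw1-expansivity imply the expansivity of a homeomorphism $f$ on a Peano continuum $X$?
\end{quote}
Here a Peano continuum is a compact, connected and locally connected metric space. In the same paper the answer is shown to be positive when the stable and unstable decompositions form a generating pair \cite[Theorem 5.3.4]{Ar2}, and when $X$ is a compact surface.

Several non-expansive surface homeomorphisms are known to have weaker properties. There is a 2-expansive example built from an attractor and a repeller \cite{APV}, a cw-expansive example with an anomalous fixed point inserted in the wandering set \cite{Ar1}, and there are cw-expansive examples with infinitely many fixed points \cite{AAV}. By Artigue's theorem on surfaces, none of them is cw1-expansive.

In this paper we answer the question in the negative. We borrow from \cite{Ar1} the idea of creating fixed points by slowing down wandering orbits. The difficulty is that this folds the stable and unstable manifolds, and on a surface the folds produce double intersections. In dimension three we slow orbits down along a direction transverse to both families of manifolds, so that the folds disappear under projection along this direction.

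In Section 2 we modify the diffeomorphism of Franks and Robinson \cite{FR} so that it has an invariant tube with such a direction. In Section 3 we show that a modification inside the tube creates close pairs of orbits only among the orbits that it traps. Section 4 is independent of the previous two and constructs branched covers of the torus in which lifted stable and unstable segments meet at most once. The theorems below are proved in Section 5.

\begin{theorem}\label{main}
There is a cw1-expansive $C^\infty$ diffeomorphism of $\T^3\#\T^3$ with a Cantor set of fixed points. In particular, cw1-expansiveness does not imply expansiveness on Peano continua.
\end{theorem}

Thus Artigue's theorem on surfaces fails in the next dimension. If the dimension is allowed to grow, being defined on a manifold places no restriction at all on the subsystems.

\begin{theorem}\label{universal}
Every cw1-expansive homeomorphism of a compact metric space is conjugate to the restriction, to a compact invariant set, of a cw1-expansive homeomorphism of a closed manifold. Every homeomorphism of the Cantor set is realized in this way on $(\T^3\#\T^3)^3$.
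\end{theorem}

Applying this to the shift over a Cantor alphabet, we obtain a cw1-expansive homeomorphism of a closed manifold with infinite topological entropy. The examples above have wandering points. Our last result shows that on Peano continua recurrence does not restore the implication.

\begin{theorem}\label{mixing}
There is a topologically mixing cw1-expansive homeomorphism of a Peano continuum such that every dynamical ball of positive radius contains a Cantor set.
\end{theorem}

We do not know whether the features of these examples can be combined.

\begin{question}
Is a cw1-expansive homeomorphism of a closed manifold expansive if it has no wandering points?
\end{question}

\begin{question}
Can a cw1-expansive homeomorphism of a closed three-manifold have infinite entropy?
\end{question}

\section{A wandering tube transverse to stable/unstable manifolds}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$ and let $\delta>0$. A set $A\subset X$ is \emph{$\delta$-stable} if $\diam f^n(A)\le\delta$ for all $n\ge0$, and \emph{$\delta$-unstable} if this holds for all $n\le0$. Two points $p,q$ are \emph{$\delta$-close} if $d(f^n(p),f^n(q))\le\delta$ for all $n\in\Z$. The \emph{dynamical ball} of radius $\delta$ at $p$ is the set of points that are $\delta$-close to $p$.

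\begin{definition}\label{def}
The homeomorphism $f$ is \emph{expansive} if, for some $\delta>0$, any two $\delta$-close points are equal. It is \emph{cw1-expansive} if, for some $\delta>0$, every $\delta$-stable continuum meets every $\delta$-unstable continuum in at most one point. It is \emph{cw-expansive} if, for some $\delta>0$, every continuum that is both $\delta$-stable and $\delta$-unstable is a point.
\end{definition}

These properties do not depend on the metric. Two points in the intersection of a $\delta$-stable set and a $\delta$-unstable set are $\delta$-close, so each property implies the next.

From now on $M=\T^3\#\T^3$. We call a $C^\infty$ Axiom A diffeomorphism of $M$ \emph{admissible} if:
\begin{enumerate}
\item its non-wandering set is the union of an attractor $\Lambda^+$ with one-dimensional stable manifolds and a repeller $\Lambda^-$ with one-dimensional unstable manifolds;
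\item at every point of $W=M\setminus(\Lambda^+\cup\Lambda^-)$, the tangent lines $E^s$ and $E^u$ of the stable and unstable manifolds are distinct.
\end{enumerate}
For such a diffeomorphism the line fields $E^s$ and $E^u$ are continuous on $W$. Compact subsets of $W$ converge uniformly to $\Lambda^+$ in the future and to $\Lambda^-$ in the past, so the action of $\Z$ on $W$ is free and proper. By a theorem of Ma\~n\'e \cite{Ma}, an Axiom A diffeomorphism with $T_xW^s(x)\cap T_xW^u(x)=\{0\}$ for all $x$ is expansive. Hence admissible diffeomorphisms are expansive.

\begin{theorem}[Franks and Robinson \cite{FR}]\label{FR}
There is an admissible diffeomorphism $f_0$ of $M$ such that some periodic point of $\Lambda^+$ has a stable separatrix $\ell$ contained in $W$.
\end{theorem}

The attractor of $f_0$ is derived from an Anosov automorphism of $\T^3$ by turning a fixed point into a source. The curve $\ell$ is the separatrix of one of the resulting saddles that lies in the basin of that source. We use nothing about $f_0$ beyond Theorem \ref{FR}.

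\begin{lemma}\label{arcs}
Let $f$ be admissible, $Q\subset W$ compact and $r>0$. There is $\delta>0$ such that, if $p\in Q$ and $d(f^n(p),f^n(q))\le\delta$ for all $n\ge0$, then $p$ and $q$ are joined by an arc of a stable manifold of length at most $r$. The same holds for $n\le0$ and unstable manifolds.
\end{lemma}

\begin{proof}
Let $W^s_\eps(x)$ be the set of points whose forward orbit stays within $\eps$ of that of $x$. By the stable manifold theorem \cite{Sh} there are $\eps,C>0$ such that, for $x\in\Lambda^+$, any two points $a,b\in W^s_\eps(x)$ are joined by a stable arc of length at most $Cd(a,b)$. Since $\Lambda^+$ is an attractor, the sets $W^s_{\eps/2}(x)$, $x\in\Lambda^+$, cover a neighborhood of $\Lambda^+$, which contains $f^N(Q)$ for some $N\ge0$. If $\delta\le\eps/2$, then $f^N(p)$ and $f^N(q)$ lie in a common set $W^s_\eps(x)$. The arc joining them pulls back to an arc of length at most $C\delta\|Df^{-N}\|$, which is less than $r$ for small $\delta$. The other statement follows by considering $f^{-1}$.
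\end{proof}

Let $D_r\subset\C$ be the open disk of radius $r$ centered at $0$, and put
$$\mathcal C^u=\{x+iy:\ |y|<|x|/2\},\qquad \mathcal C^s=\{x+iy:\ |x|<|y|/2\}.$$
These cones are disjoint and do not meet the line $\Delta=\{x+iy:\ x=y\}$.

\begin{definition}
A \emph{transverse tube} for an admissible $f$ is an open invariant set $T\subset W$ with smooth coordinates $(z,t)\in D_1\times\R$ in which $f(z,t)=(z,t+1)$, and such that $dz$ maps the non-zero vectors of $E^s$ into $\mathcal C^s$ and those of $E^u$ into $\mathcal C^u$.
\end{definition}

We construct such a tube near $\ell$. Replacing $f_0$ by an iterate, we assume that it preserves $\ell$, the orientation of $M$ and an orientation of $E^u$ along $\ell$. Tangent vectors of $\C\times\R$ are written as pairs.

\begin{lemma}\label{coordinates}
For every $\eps>0$ there are an integer $k\ge1$ and coordinates $(z,t)\in D_2\times\R$ on an open invariant subset of $W$ in which $f_0(z,t)=(z,t+k)$, the line $E^s$ is spanned by a vector within $\eps$ of $(0,1)$, and the line $E^u$ is spanned by a vector within $\eps$ of $(1,0)$.
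\end{lemma}

\begin{proof}
The curve $\ell$ projects to a smooth embedded circle in the orientable manifold $W/f_0$. Lifting a tubular neighborhood of this circle, we obtain coordinates $(z',t')$ around $\ell=\{z'=0\}$ in which $f_0(z',t')=(z',t'+1)$. Along $\ell$ the line $E^s$ is vertical and $E^u$ is not. Rotating the disks by a smooth periodic family of rotations, we may assume that along $\ell$ the projection of $E^u$ to $\C$ is as close as we wish to the real axis.

Thus, on a thinner tube, $E^s$ is spanned by $(a,1)$ and $E^u$ by $(b,h)$, where $a,b,h$ are continuous and $1$-periodic in $t'$, and
$$a=0\ \text{ on }\ell,\qquad |b-1|\le\eps/2,\qquad |h|\le C$$
for some $C>0$. Put $\eta=\eps/(2C)$, $z=kz'/\eta$ and $t=kt'$. In the new coordinates $E^s$ is spanned by $(a/\eta,1)$ and $E^u$ by $(b,\eta h)$. The set $\{|z|<2\}=\{|z'|<2\eta/k\}$ shrinks to $\ell$ as $k\to\infty$, so $|a|\le\eps\eta$ on it for large $k$.
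\end{proof}

The next step uses a rotation with zero average, a device familiar from the corrugations of convex integration.

\begin{proposition}\label{tube}
There is an admissible diffeomorphism of $M$ with a transverse tube.
\end{proposition}

\begin{proof}
We first fix some objects that do not depend on $\eps$. Let $\theta(t)=\lambda\sin 2\pi t$, where $\lambda$ is a zero of the Bessel function $J_0$, so that $\int_0^1e^{i\theta(t)}dt=0$. Let $\chi\colon[0,2)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,2)$. For $\sigma\in[0,1]$ define a diffeomorphism of $D_2\times\R$ by
$$\Psi_\sigma(z,t)=\bigl(e^{i\sigma\chi(|z|)\theta(t)}z,\ t\bigr),$$
and put $\Psi=\Psi_1$. It commutes with integer translations in $t$, and its derivative is bounded. The vector $D\Psi(1,0)$ is horizontal, with norm bounded away from zero. On $D_1\times\R$ it equals $(e^{i\theta(t)},0)$.

The curve $c(t)=\frac i2\int_0^te^{i\theta(s)}ds$ is $1$-periodic and $|c|\le1/2$. Consider the coordinate
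$$\zeta=e^{-i\theta(t)}(z-c(t)).$$
It is invariant under integer translations in $t$, and
\begin{equation}\label{model}
d\zeta(e^{i\theta(t)},0)=1,\qquad d\zeta(0,1)=-\tfrac i2-i\theta'(t)\zeta .
\end{equation}
Fix $0<r_0<1/2$ with $r_0\sup|\theta'|\le1/10$. The set $\{|\zeta|<r_0\}$ lies in $D_1\times\R$, and on it the second number in \eqref{model} is within $1/10$ of $-i/2$.

Now take the coordinates of Lemma \ref{coordinates} and extend $\Psi$ by the identity to a diffeomorphism of $W$. It commutes with $f_0$. If $\eps$ is small enough, the computations above give:
\begin{enumerate}
\item[(a)] the line fields $E^s$ and $\Psi_*E^u$ are distinct at every point of $W$;
\item[(b)] on $\{|\zeta|<r_0\}$, the form $d\zeta$ maps the non-zero vectors of $E^s$ into $\mathcal C^s$ and those of $\Psi_*E^u$ into $\mathcal C^u$.
\end{enumerate}
It remains to realize this pair of line fields by a diffeomorphism.

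Let $\beta\colon\R\to[0,1]$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. Define $H(z,t)=\Psi_{\beta(t)}(z,t)$, and extend it by the identity to a diffeomorphism of $W$. Then $H$ is the identity near $\Lambda^+$ and equals $\Psi$ near $\Lambda^-$. The map $f=H^{-1}f_0H$ agrees with $f_0$ outside the compact set $\overline{D}_{3/2}\times[-k,1]$, so it extends to a diffeomorphism of $M$. Its non-wandering set is again the hyperbolic set $\Lambda^+\cup\Lambda^-$, because its action on $W$ is proper.

Near $\Lambda^+$ the stable line fields of $f$ and $f_0$ coincide, and near $\Lambda^-$ their unstable line fields coincide. By invariance, $H$ carries the stable line field of $f$ to $E^s$, and the unstable line field of $f$ to $\Psi_*E^u$, on all of $W$. By (a), $f$ is admissible. By (b), the functions $(\zeta/r_0,\,t/k)\circ H$ are the coordinates of a transverse tube.
\end{proof}

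We fix the diffeomorphism $f$ and the tube $T=D_1\times\R$ given by Proposition \ref{tube}.

\begin{corollary}\label{cones}
For every compact $Q\subset T$ there is $\delta>0$ with the following property. If $p\in Q$, $q\ne p$ and $d(f^n(p),f^n(q))\le\delta$ for all $n\ge0$, then $q\in T$ and $z(q)-z(p)\in\mathcal C^s$. If the inequality holds for all $n\le0$ instead, then $q\in T$ and $z(q)-z(p)\in\mathcal C^u$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{arcs} with $r<\dist(Q,M\setminus T)$. In the first case $p$ and $q$ are joined by a stable arc contained in $T$. The derivative of $z$ along this arc stays in one of the two convex components of $\mathcal C^s$, and so its integral lies in that component. The second case is the same.
\end{proof}

\section{Plugs and close orbits}

For $m\ge1$ let $f_m=f\times\dots\times f$ act on $M^m$, endowed with the maximum metric. It is expansive. On $T^m$ we have coordinates $(z,t)\in D_1^m\times\R^m$, in which $f_m$ adds $(1,\dots,1)$ to $t$. We say that a forward or backward half-orbit is \emph{trapped} if it visits some compact subset of $T^m$ infinitely many times.

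\begin{definition}
A \emph{plug} is a homeomorphism $F$ of $M^m$ such that:
\begin{enumerate}
\item $F=f_m$ outside a compact subset of $T^m$;
\item $F$ preserves $T^m$ and the coordinate $z$;
\item if one of the half-orbits of $p$ is trapped, then $z(p)\in\Delta^m$.
\end{enumerate}
We denote by $Z(F)$ the set of points both of whose half-orbits are trapped.
\end{definition}

The following proposition is the main step towards Theorems \ref{main} and \ref{universal}. A close pair of orbits that crosses the plug enters along an unstable manifold and leaves along a stable manifold, and the coordinate $z$ cannot do both.

\begin{proposition}\label{close}
For every plug $F$ there is $\delta>0$ such that any two distinct $\delta$-close points of $F$ belong to $Z(F)$.
\end{proposition}

\begin{proof}
Let $Q_0\subset T^m$ be a compact set outside which $F=f_m$, and let $Q_1\subset T^m$ be a compact neighborhood of $Q_0$. Choose $\delta>0$ such that:
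\begin{itemize}
\item distinct points are never $\delta$-close for $f_m$;
\item the closed $\delta$-neighborhood of $Q_0$ lies in $Q_1$, and that of $Q_1$ lies in $T^m$;
\item Corollary \ref{cones} holds for the projections of $Q_1\cup F(Q_1)$ to the $m$ factors.
\end{itemize}
Let $p\ne q$ be $\delta$-close for $F$. One of the two orbits meets $Q_0$, since otherwise both would be orbits of $f_m$. We may assume it is the orbit of $p$. Then $p,q\in T^m$, and
$$I=\{n\in\Z:\ F^n(p)\in Q_1\}$$
is not empty. For $n\notin I$, neither $F^n(p)$ nor $F^n(q)$ lies in $Q_0$. The vector $v=z(q)-z(p)\in\C^m$ is constant along the pair of orbits.

Suppose that $I$ has a least element $n_-$. The backward $F$-orbits of $F^{n_-}(p)\in Q_1$ and $F^{n_-}(q)$ are then $f_m$-orbits. We apply Corollary \ref{cones} in each factor in which these two points differ, and obtain:
\begin{enumerate}
\item[(i)] if $I$ is bounded below, then every entry of $v$ lies in $\mathcal C^u\cup\{0\}$, and some entry lies in $\mathcal C^u$.
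\end{enumerate}
If $I$ has a greatest element $n_+$, the same argument applies to the forward orbits of $F^{n_++1}(p)\in F(Q_1)$ and $F^{n_++1}(q)$. It gives:
\begin{enumerate}
\item[(ii)] if $I$ is bounded above, then every entry of $v$ lies in $\mathcal C^s\cup\{0\}$, and some entry lies in $\mathcal C^s$.
\end{enumerate}
Finally, if $I$ is unbounded in some direction, then the corresponding half-orbits of both $p$ and $q$ are trapped. Hence:
\begin{enumerate}
\item[(iii)] if $I$ is unbounded in some direction, then every entry of $v$ lies in $\Delta$.
\end{enumerate}
The conclusions of (i), (ii) and (iii) are pairwise incompatible. Therefore $I$ is unbounded in both directions, and $p,q\in Z(F)$.
\end{proof}

To put prescribed dynamics on $Z(F)$ we need two elementary lemmas. The first is a compactly supported form of Klee's extension trick \cite{Kl}.

\begin{lemma}\label{klee}
Let $g$ be a homeomorphism of a compact set $K\subset\R^d$. There is an isotopy $(G_\sigma)_{\sigma\in[0,1]}$ of $\R^{2d}$, supported in a fixed ball, such that $G_0$ is the identity and $G_1(x,0)=(g(x),0)$ for all $x\in K$.
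\end{lemma}

\begin{proof}
Let $g_+,g_-\colon\R^d\to\R^d$ be continuous extensions of $g$ and $g^{-1}$. Consider the vector fields
$$(0,g_+(x)),\qquad(-g_-(y),0),\qquad\tfrac\pi2(y,-x)$$
on $\R^d\times\R^d$. For $x\in K$ their time-one maps, applied in this order, give
$$(x,0)\mapsto(x,g(x))\mapsto(0,g(x))\mapsto(g(x),0).$$
Multiply the fields by a smooth function of compact support that equals $1$ on a ball containing all these trajectories. Each resulting field generates a continuous flow. Indeed, the third is smooth, and each of the first two is smooth in the variable that it moves, with the other variable as a continuous parameter. Let $G_\sigma$ be the composition of the three time-$\sigma$ maps.
\end{proof}

\begin{lemma}\label{slow}
Let $G$ be a compactly supported homeomorphism of a Euclidean space, and let $K=G(K)$ be compact and non-empty. There is a continuous non-decreasing function $b\colon[0,\infty)\to[0,\infty)$, with $b(0)=0$ and $b(r)\ge r$, such that for every $w\notin K$
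$$\sum_{n\ge0}b(\dist(G^n(w),K))=\sum_{n\le0}b(\dist(G^n(w),K))=\infty .$$
\end{lemma}

\begin{proof}
For $n\ge1$ the number
$$r_n=\inf\{\dist(G^{j}(w),K):\ |j|\le n,\ \dist(w,K)\ge1/n\}$$
is positive by compactness. Put $b(r)=r+\sup_n\frac1n\min\{1,r/r_n\}$. This function is continuous, because the $n$-th term of the supremum is at most $1/n$. If $w\notin K$, then $b(\dist(G^{\pm n}(w),K))\ge b(r_n)\ge1/n$ for all large $n$.
\end{proof}

\section{Branched covers and periodic orbits}

Let $L$ be the automorphism of $\T^2$ induced by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with characteristic polynomial $\phi(x)=x^2-3x+1$. We construct covers branched over a periodic orbit of $L$ in which any two branch points have independent monodromies, while two of these monodromies already generate the whole group. The first property will give cw1-expansiveness and the second will give local connectedness.

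\begin{lemma}\label{cover}
Let $P$ be a periodic orbit of $L$ with at least three points. There are a prime $r$ and a regular branched cover $\pi\colon Y\to\T^2$, with deck group $G=\F_r^2$ and branch set $P$, such that:
\begin{enumerate}
\item if $e_p\in G$ is the monodromy of a small positive loop around $p\in P$, then $\{e_p,e_{p'}\}$ is a basis of $G$ whenever $p\ne p'$;
\item $L$ lifts to a homeomorphism of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\{p_i:\ i\in\Z/N\}$ with $L(p_i)=p_{i+1}$, and let $\gamma_i$ be a small positive loop around $p_i$. The resultant of $\phi$ and $x^N-1$ is a non-zero integer. Choose a prime $r\equiv1\pmod N$ that does not divide it, and an element $\omega\in\F_r^*$ of order $N$. Then $\phi(\omega^j)\ne0$ for all $j$.

Evaluation on the loops $\gamma_i$ gives an exact sequence
$$0\to H^1(\T^2;\F_r)\to H^1(\T^2\setminus P;\F_r)\to\Bigl\{u\in\F_r^N:\ \sum_iu_i=0\Bigr\}\to0 .$$
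For $j=1,2$ we have $\omega^j\ne1$, so there is a class $\beta_j$ with $\beta_j(\gamma_i)=\omega^{ji}$. Since $L_*\gamma_i=\gamma_{i+1}$ in homology, $(L^*-\omega^j)\beta_j$ lies in $H^1(\T^2;\F_r)$, and this space is annihilated by $\phi(L^*)$. Hence the class
$$\alpha_j=\phi(\omega^j)^{-1}\phi(L^*)\beta_j$$
satisfies $L^*\alpha_j=\omega^j\alpha_j$ and $\alpha_j(\gamma_i)=\omega^{ji}$.

The homomorphism $(\alpha_1,\alpha_2)\colon H_1(\T^2\setminus P;\Z)\to\F_r^2$ sends $\gamma_i$ to $(\omega^i,\omega^{2i})$. The determinant of the images of $\gamma_i$ and $\gamma_{i'}$ is $\omega^{i+i'}(\omega^{i'}-\omega^i)$, which is non-zero for $i\ne i'$. So this homomorphism is onto, and its kernel is $L$-invariant. Let $Y$ be the corresponding cover, completed over $P$. The map $L$ lifts over $\T^2\setminus P$, and the lift extends to the completion.
\end{proof}

\begin{lemma}\label{once}
Let $\pi\colon Y\to\T^2$ be as in Lemma \ref{cover}. Let $I$ be a stable segment and $J$ an unstable segment of $L$ with at most one common point. Then each component of $\pi^{-1}(I)$ meets each component of $\pi^{-1}(J)$ in at most one point.
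\end{lemma}

\begin{proof}
Suppose that components $\tilde I$ and $\tilde J$ share two distinct points $y,y'$. Both lie over the point $x$ of $I\cap J$, so $y'=\gamma y$ for some non-zero $\gamma\in G$. Since $G$ permutes the components, $\gamma$ preserves $\tilde I$ and $\tilde J$.

Distinct periodic points lie on distinct stable leaves, so $I$ contains at most one point of $P$. It does contain one, say $p$, since otherwise $\pi$ would be injective on $\tilde I$. The cover is trivial over each interval of $I\setminus\{p\}$, and each lift of such an interval has a single limit point over $p$. Therefore $\tilde I$ contains exactly one point over $p$. It follows that $x\ne p$, and that $\gamma$ fixes this point, so $\gamma\in\F_re_p$.

In the same way $\gamma\in\F_re_{p'}$ for some $p'\in J\cap P$. As $I\cap J=\{x\}$ and $x\ne p$, we have $p'\ne p$. Then $\gamma=0$ by Lemma \ref{cover}, a contradiction.
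\end{proof}

\section{Cw1-expansiveness and expansiveness}

We now prove the three theorems. In the first two, Proposition \ref{close} leaves only pairs of points of $Z(F)$ to be examined, and only for these pairs do we use connectedness.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\subset\Delta\cap D_{1/2}$ be a Cantor set. Choose a $C^\infty$ function $\rho\colon D_1\times\R\to[0,1]$ that equals $1$ outside a compact set and vanishes exactly on $K\times\{0\}$. Let $F$ be the time-one map of the vector field $\rho\,\partial/\partial t$ on $T$, and let $F=f$ outside $T$. The two definitions agree outside a compact subset of $T$, so $F$ is a $C^\infty$ diffeomorphism of $M$. It preserves $z$ and fixes every point of $K\times\{0\}$.

If $z\notin K$, then $\rho$ is bounded away from zero on $\{z\}\times\R$, and neither half-orbit of $(z,t)$ is trapped. If $z\in K$, the forward half-orbit is trapped exactly when $t\le0$, and the backward half-orbit exactly when $t\ge0$. So $F$ is a plug with $m=1$ and $Z(F)=K\times\{0\}$.

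Take $\delta$ as in Proposition \ref{close} and smaller than $\dist(Z(F),M\setminus T)$. Suppose that a $\delta$-stable continuum $A$ and a $\delta$-unstable continuum share two distinct points $p,q$. These points are $\delta$-close, so they belong to $Z(F)$. The forward orbit of every point of $A$ stays within $\delta$ of the fixed point $p$, and hence it is trapped. Thus $z(A)$ is a connected subset of $K$, that is, a point. This gives $p=q$, a contradiction, and so $F$ is cw1-expansive. It is not expansive, because it has distinct fixed points arbitrarily near each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $g$ be a cw1-expansive homeomorphism of a non-empty compact metric space $K$. Kato \cite{Ka} proved that a compact metric space with a cw-expansive homeomorphism has finite dimension, so we may assume that $K\subset\R^d$. For the Cantor set we take $d=1$. Identify $K$ with $K\times\{0\}\subset\R^{2d}$. Let $G_\sigma$ be given by Lemma \ref{klee}, put $G=G_1$, and let $b$ be given by Lemma \ref{slow}.

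Take $m=2d+1$. After a linear change of the variable $t\in\R^m$, we have coordinates $(z,w,s)\in D_1^m\times\R^{2d}\times\R$ on $T^m$ in which $f_m(z,w,s)=(z,w,s+1)$. With $|z|=\max_i|z_i|$, define
$$\rho(z,w,s)=\min\bigl\{1,\ 2|z|+b(\dist(w,K))+|s|/2\bigr\}.$$
Let $\kappa\colon D_1^m\times\R\to[0,1]$ be continuous, with compact support, and equal to $1$ on $\{0\}\times[-1,1]$. Put
$$F(z,w,s)=\bigl(z,\ G_{\kappa(z,s')}(w),\ s'\bigr),\qquad\text{where } s'=s+\rho(z,w,s).$$
Since $\rho$ is $\frac12$-Lipschitz in $s$, the map $(z,w,s)\mapsto(z,w,s')$ is a homeomorphism, and so is $F$. It agrees with $f_m$ outside a compact set, and we extend it by $f_m$ to $M^m$. The set $Z=\{0\}\times K\times\{0\}$ is invariant, and $F|_Z$ is conjugate to $g$.

Write an orbit in $T^m$ as $(z,w_n,s_n)$. The sequence $s_n$ is non-decreasing, with increments $\rho(z,w_n,s_n)$. Along a trapped half-orbit it is therefore bounded, and the increments are summable. It follows that, along such a half-orbit,
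\begin{equation}\label{trapped}
z=0,\qquad s_n\to0,\qquad\sum_nb(\dist(w_n,K))<\infty .
\end{equation}
In particular $F$ is a plug. If both half-orbits are trapped, then $s_n=0$ for all $n$, so all the increments vanish. Hence $Z(F)=Z$.

Let $\delta_g$ be a constant of cw1-expansiveness for $g$ in the Euclidean metric. Choose $\delta$ as in Proposition \ref{close}, so small that the closed $\delta$-neighborhood $V$ of $Z$ lies in $T^m\cap\{|s|\le1\}$, and that $w$ maps subsets of $V$ of diameter at most $\delta$ to sets of diameter at most $\delta_g$.

Suppose that a $\delta$-stable continuum $A$ and a $\delta$-unstable continuum $B$ share two distinct points $p,q$. Then $p,q\in Z$, so $w(p)\ne w(q)$. The forward orbit of any point of $A$ stays in $V$. It therefore satisfies \eqref{trapped}, and $w_n=G^n(w_0)$ for $n\ge0$ by the choice of $\kappa$. Lemma \ref{slow} now gives $w_0\in K$. Thus $w(A)$ is a continuum in $K$, and $g^n(w(A))=w(F^n(A))$ has diameter at most $\delta_g$ for all $n\ge0$.

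In the same way $w(B)$ is a $\delta_g$-unstable continuum in $K$. Both $w(A)$ and $w(B)$ contain $w(p)$ and $w(q)$, which contradicts the choice of $\delta_g$. So $F$ is cw1-expansive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
By transitivity of $L$ and the closing lemma, there are distinct periodic orbits $P_1,P_2,\dots$, each with at least three points, such that $P_k$ is $1/k$-dense in $\T^2$. Let $\pi_k\colon Y_k\to\T^2$ be the cover associated to $P_k$ by Lemma \ref{cover}, with deck group $G_k$, and let $L_k$ be a lift of $L$ to $Y_k$. Define
$$X=\Bigl\{(y_k)\in\prod_{k\ge1}Y_k:\ \pi_1(y_1)=\pi_2(y_2)=\cdots\Bigr\},\qquad F((y_k))=(L_k(y_k)).$$
We use the metric $\sum_k2^{-k}d_k$, where $d_k\le1$ is a metric on $Y_k$. Let $\pi\colon X\to\T^2$ be the common value of the maps $\pi_k$.

Let $S_k$ be the fiber product of $Y_1,\dots,Y_k$ over $\T^2$, so that $X$ is the inverse limit of the spaces $S_k$. The sets $P_j$ are disjoint. Hence $S_k$ is a closed surface, and $S_k\to\T^2$ is a regular branched cover with group $G_1\times\dots\times G_k$. The monodromy around $p\in P_j$ is $e_p$ in the $j$-th factor and zero in the others. These elements generate the group, so $S_k$ is connected and $X$ is a continuum.

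We show that $X$ is locally connected. Fix $y\in X$. Let $B$ be a small closed disk centered at $\pi(y)$ whose boundary misses the countable set $\bigcup_jP_j$. The components of the preimage of $B$ in $S_k$ correspond to the cosets of the subgroup generated by the monodromies of the branch points in $B$. Choose $k$ so large that $B$ contains two points of $P_j$ for every $j>k$. For $k'>k$, the subgroup associated to $S_{k'}$ is then the product of the one associated to $S_k$ with $G_{k+1}\times\dots\times G_{k'}$. Thus the preimages of $B$ in $S_k$ and in $S_{k'}$ have the same number of components.

Let $C$ be the component of the preimage of $B$ in $S_k$ that contains the image of $y$. Its preimage in every $S_{k'}$ is connected, so its preimage $\tilde C$ in $X$ is a continuum and a neighborhood of $y$. For each fixed $k_0$, the components of the preimage of $B$ in $S_{k_0}$ have small diameter when $B$ is small. Taking $k\ge k_0$, we see that $\tilde C$ can be made arbitrarily small. So every point has arbitrarily small connected neighborhoods, and $X$ is a Peano continuum.

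The homeomorphism induced by $F$ on $S_k$ is a lift of $L$ to a connected branched cover. It is therefore pseudo-Anosov, and hence topologically mixing \cite{FLP}. The projections $X\to S_k$ are onto, and the preimages of open sets under them form a basis of $X$. Thus $F$ is topologically mixing.

Choose $\delta>0$ so small that $\pi$ maps every $\delta$-stable continuum $A$ into a stable segment $I$ of $L$, and every $\delta$-unstable continuum $A'$ into an unstable segment $J$, where $I$ and $J$ are short enough to meet at most once. The projection of $A$ to $Y_k$ lies in a component of $\pi_k^{-1}(I)$, and that of $A'$ lies in a component of $\pi_k^{-1}(J)$. By Lemma \ref{once}, any two points of $A\cap A'$ have the same $k$-th coordinate, for every $k$. Therefore $F$ is cw1-expansive.

Finally, let $y\in X$ and $k\ge1$. The set of points that agree with $y$ in the first $k$ coordinates is homeomorphic to $\prod_{j>k}\pi_j^{-1}(\pi(y))$. Each factor is finite and has at least two points, so this is a Cantor set. Each of its iterates again consists of points that agree in the first $k$ coordinates, and so has diameter at most $2^{-k}$. Hence the dynamical ball of radius $2^{-k}$ at $y$ contains a Cantor set.
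\end{proof}

\end{document}
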